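# All ten Altland–Zirnbauer eigenvalue processes are conditioned independent Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katori and Tanemura realized the eigenvalue processes of four of the ten Altland–Zirnbauer classes as noncolliding diffusions. They obtained the other six classes only as distributions at one terminal time, and asked whether an additional condition could produce the whole process. We show that it can. Conditioning independent Brownian motions on noncollision and on one inequality for their inverse-square energy produces Dyson's model for every β ≥ 1. The result extends to every finite reflection group and all multiplicities k ≥ 1/2, and this range is optimal. We also extend their finite-horizon equivalence theorem to all ten classes.

## 1. Introduction

### Previous results

Dyson's model is

$$dX_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{dt}{X_i-X_j},\qquad 1\le i\le N. \tag{1}$$

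For β = 2 it is the law of independent Brownian motions conditioned never to collide [Gr]. The analogous statement holds for chGUE [KO] and for the classes C and D [Gr, KT].

Katori and Tanemura [KT] reached the other six classes by conditioning on a finite interval [0,T]. Their Theorems 9 and 15 identify several of these conditioned systems with the spectra of matrices whose entries are Brownian motions and Brownian bridges. In each case the dynamics before time T is absolutely continuous with respect to a β = 2 process. The β = 1 or β = 4 statistics appear only at time T.

The first open problem in [KT, Section VI] asks whether the remaining eigenvalue processes can be realized "as the temporally homogeneous diffusion processes with some conditions additional to the simple noncolliding condition". König [Kö, §4.1] also notes the apparent obstruction for GOE and GSE.

Later work constructs general-β dynamics from matrix processes [AG, HIM], and radial Dunkl processes by a related geometric method [Mu]. These constructions do not condition independent particles. I know of no earlier solution of the problem.

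### The new result in the simplest case

Let X₁,…,X_N, with N ≥ 2, be independent Brownian motions started from distinct points. Let τ be their first collision time, and put

$$S_T=\int_0^T\sum_{i<j}\frac{dt}{(X_i(t)-X_j(t))^2},\qquad s_\beta=\frac{N(N-1)}{4(\beta-1)}.$$

Condition on τ > T and on the following event.

| Target | Additional condition |
|---|---|
| β > 2 | $S_T\le s_\beta\log T$ |
| β = 2 | none |
| 1 < β < 2 | $S_T\ge s_\beta\log T$ |
| β = 1 | $S_T\ge r_T$, for any $r_T$ with $r_T/\log T\to\infty$ |

**As T → ∞, the conditioned process converges to (1), in total variation on every bounded time interval.**

For example, the condition $S_T\ge T$ gives the GOE eigenvalue process. The condition $S_T\le \frac{N(N-1)}{12}\log T$ gives the GSE process. For β > 1 the conditioning event has probability

$$T^{-N(N-1)\beta^2/(16(\beta-1))+o(1)},$$

which extends the classical noncollision exponent N(N−1)/4.

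### Ideas used from elsewhere

The Girsanov formula (4) below is known; see Chybiryakov's absolute continuity relations, recalled in [De1].

The principle that a hard constraint should act like an exponential weight is the equivalence of ensembles. Chetrite and Touchette [CT] develop it for path measures in a logarithmic sense. Schmidt [Sc] proves a local version for Brownian motion under constraints $A_T\le\theta T$ on an integrated potential. In rank one our energy is the Bessel clock, whose law and large deviations are studied in [Y, YZ]; see [De2] for a matrix analogue.

Here the energy lives on the scale log T. Moreover β = 1 corresponds to a branch point at the edge of the domain of its Laplace transform. The main new tool is a multivariate local limit theorem that remains valid at this edge (Lemma 2).

## 2. Statement of results

Let $R\subset\mathbb R^N$ be the root system of a nontrivial finite reflection group W, with roots of unit length. Fix positive roots $R_+$ and the open chamber C. Partition R into nonempty W-invariant sets $R^1,\dots,R^q$, and put

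$$n_j=|R^j_+|,\qquad h_j(x)=\prod_{\alpha\in R_+^j}\langle\alpha,x\rangle,\qquad h(x)^z=\prod_{j=1}^q h_j(x)^{z_j}.$$

For a path X, let τ be the exit time from C. Define the *clocks* $A_t=(A_t^1,\dots,A_t^q)$ by

$$A^j_t=\int_0^t\sum_{\alpha\in R_+^j}\frac{du}{\langle\alpha,X_u\rangle^2}.$$

Write $\mathbb B_x$ for the law of N independent Brownian motions started from x. Write $\mathbb B^T_{x,y}$ for the unnormalized bridge measure, so that $\mathbb B_x=\int \mathbb B^T_{x,y}\,dy$ on [0,T].

Fix $k\in[\frac12,\infty)^q$. Let $P^k_x$ be the law of the radial Dunkl process

$$dX_t=dB_t+\nabla\log h^k(X_t)\,dt,\qquad X_0=x.$$

In type A this is (1) with β = 2k, and $A_T=2S_T$.

Given a vector $L\in(0,\infty)^q$, which will tend to infinity, let D(k) be the set of $a\in(0,\infty)^q$ satisfying, for each j,

$$
\begin{cases}
a_j\le L_j/(k_j-\frac12)&\text{if }k_j>1,\\
\text{no condition}&\text{if }k_j=1,\\
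a_j\ge L_j/(k_j-\frac12)&\text{if }\frac12<k_j<1,\\
a_j\ge r_j&\text{if }k_j=\frac12 .
\end{cases}
$$

Here $r_j=r_j(L)$ is any threshold with $r_j/L_j\to\infty$. We condition on the event

$$E=\{\tau>T,\ A_T\in D(k)\}.$$

In each limit below, E eventually has positive measure. Put $\psi(u)=u^2/(2u-1)$.

**Theorem 1 (infinite horizon).** Let x ∈ C and $L_j=\frac{n_j}2\log T$. For every t > 0, as T → ∞,

$$\mathbb B_x(\,\cdot\mid E)\longrightarrow P_x^k\quad\text{in total variation on }[0,t].$$

If all $k_j>\frac12$, then $\mathbb B_x(E)=T^{-\frac12\sum_j n_j\psi(k_j)+o(1)}$.

The range of k is optimal. If the multiplicities are positive and some $k_j<\frac12$, the radial Dunkl process hits ∂C almost surely [De1, Proposition 1]. It therefore cannot be such a limit of laws carried by noncolliding paths.

Now fix T. Define the *k-meander* $M^k$ on [0,T] by

$$dM^k=\frac{h(X_T)^{-k}}{E_0^k[h(X_T)^{-k}]}\,dP_0^k .$$

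Its terminal density is proportional to $h(y)^ke^{-|y|^2/2T}$. In type A it therefore passes from β to β/2. For $y\in\overline C$, let $Q^k_y$ be the bridge of $P_0^k$ ending at y at time T, defined in (6) below.

**Theorem 2 (finite horizon).** Fix x ∈ C and 0 < s < t < T, and let ε ↓ 0.

(a) With $L_j=n_j\log(1/\varepsilon)$, we have $\mathbb B_{\varepsilon x}(\,\cdot\mid E)\to M^k$ in total variation on [s,T].

(b) Let $y\in\overline C$, and let $m_j$ be the number of roots in $R^j_+$ orthogonal to y. With $L_j=(n_j+m_j)\log(1/\varepsilon)$, we have $\mathbb B^T_{\varepsilon x,\,y+\varepsilon x}(\,\cdot\mid E)\to Q_y^k$ in total variation on [s,t].

Part (b) allows every pattern of terminal collisions, including the watermelon and banana patterns of [KT].

### Matrix processes

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a real reductive Lie algebra with at least one restricted root. Let K be the connected compact group acting isometrically on $\mathfrak p$. Identify a maximal abelian subspace of $\mathfrak p$ isometrically with $\mathbb R^N$.

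We use the following standard facts [He]. The K-orbit of $H\in\mathfrak p$ meets $\overline C$ in exactly one point sp(H), which depends continuously on H. Let $2k_\alpha\ge1$ be the total multiplicity of the positive restricted roots proportional to α. The radial part of the Laplacian on $\mathfrak p$ is $\Delta+2\nabla\log h^k\cdot\nabla$. Hence sp maps Brownian motion in $\mathfrak p$ to $P^k$.

The ten classes have the following data. In type B the two entries refer to the roots $(e_j\pm e_i)/\sqrt2$ and $e_i$, respectively.

| Class | Type | 2k |
|---|---|---|
| GOE, GUE, GSE | A | 1, 2, 4 |
| chGOE, ν ≥ 1 | B | (1, ν) |
| chGUE | B | (2, 2ν+1) |
| chGSE | B | (4, 4ν+3) |
| C | B | (2, 2) |
| CI | B | (1, 1) |
| DIII, even and odd | B | (4, 1) and (4, 5) |
| D | D | 2 |
| chGOE, ν = 0 | D | 1 |

In type D, the usual nonnegative spectrum is obtained by replacing $x_1$ with $|x_1|$.

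**Theorem 3.** For every such $\mathfrak p$, and in particular for all ten classes, the following hold.

(i) The spectrum of Brownian motion in $\mathfrak p$, started from a matrix with spectrum x ∈ C, is the limit of the conditioned independent Brownian motions of Theorem 1.

(ii) Let V be any real subspace of $\mathfrak p$. Let $\Xi^V$ start from 0 and have independent orthonormal coordinates: Brownian motions along V, and bridges returning to 0 at time T along $V^\perp$. Given $\mathrm{sp}(\Xi^V_T)=y$, the process $\mathrm{sp}(\Xi^V)$ has law $Q_y^k$. It is thus the limit in Theorem 2(b).

(iii) If $\mathrm{sp}(\Xi_T^V)$ has density proportional to $h(y)^ke^{-|y|^2/2T}$, then $\mathrm{sp}(\Xi^V)$ has law $M^k$. It is thus the limit in Theorem 2(a), with no condition on the endpoints.

Theorem 9(ii) of [KT] is an instance of (iii) with k ≡ 1, where the clock condition is empty. The matrix processes of their Theorems 9(i) and 15 are instances of (ii).

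For a new instance of (iii), take the quaternionic Hermitian matrices for $\mathfrak p$ and the complex Hermitian matrices for V. The resulting GSE-to-GUE transition is the limit of independent Brownian motions started from εx and conditioned on

$$\tau>T,\qquad S_T\le \tfrac{N(N-1)}6\log(1/\varepsilon).$$

## 3. Standard facts

Let $\mathcal H=\{z\in\mathbb C^q:\operatorname{Re}z_j>0\text{ for all }j\}$. Put $\lambda(u)=u(u-1)/2$, applied coordinatewise to vectors.

**(F1)** [RV, De1] For $k\in[\frac12,\infty)^q$, the process $P^k$ is a diffusion on $\overline C$ which never hits ∂C when started in C. Its transition density is $g_t^k(x,y)h(y)^{2k}$, where

$$g_t^k(x,y)=\frac{e^{-(|x|^2+|y|^2)/2t}}{c_k\,t^{N/2+n\cdot k}}\,J_k\!\left(\frac{x}{\sqrt t},\frac{y}{\sqrt t}\right),\qquad c_k=\int_C h(y)^{2k}e^{-|y|^2/2}dy. \tag{2}$$

Here $J_k$ is the W-average of the Dunkl kernel. It is symmetric, with $J_k(0,y)=1$.

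**(F2)** [O2, dJ] The function $J_z(x,y)$ is jointly continuous and is holomorphic in $z\in\mathcal H$. It satisfies $|J_z(x,y)|\le |W|^{1/2}e^{|x||y|}$ for all $z\in\mathcal H$.

**(F3)** [O1, O2] By the Macdonald–Mehta formula, $c_z$ is a positive constant, times the exponential of a linear form, times a finite product of factors $\Gamma(u+\ell(z))^{\pm1}$. In each factor u > 0 and ℓ is a linear form with nonnegative coefficients. In types A, B and D this follows from Selberg's integral.

By Stirling's formula, $1/c_z$ is therefore holomorphic on $\mathcal H$ and bounded by $\exp O(1+|z|\log(2+|z|))$. We need only the weaker growth bound

$$|G(z)|\le M\exp\Big(M\sum_j|z_j|^{3/2}\Big),\qquad z\in\mathcal H. \tag{3}$$

By (F2) and (F3), the function $z\mapsto g_t^z(x,y)$ satisfies (3) for fixed t, uniformly for bounded x and y. Define

$$U(z,v)=\int_C g_1^z(v,y)h(y)^z\,dy .$$

Since $|h(y)^z|\le |y|^{n\cdot\operatorname{Re}z}$, Gaussian moment bounds show that U satisfies (3) uniformly for bounded v. It is holomorphic in z and continuous in v, and U(k,0) > 0.

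**Girsanov's formula.** For x ∈ C, on [0,t],

$$dP_x^k=\mathbf 1_{\{\tau>t\}}\frac{h(X_t)^k}{h(x)^k}\,e^{-\lambda(k)\cdot A_t}\,d\mathbb B_x. \tag{4}$$

Indeed, the cross terms in $\Delta h^k$ cancel [Du], which gives

$$\tfrac12\Delta h^k=h^k\sum_j\lambda(k_j)\sum_{\alpha\in R^j_+}\langle\alpha,\cdot\rangle^{-2}.$$

Apply Girsanov's theorem up to the exit times from compact sets exhausting C. By (F1) these times tend to infinity under $P_x^k$, and (4) follows.

The Chapman–Kolmogorov identity

$$\int_C g_s^k(x,v)g_t^k(v,y)h(v)^{2k}dv=g^k_{s+t}(x,y)$$

holds for all $x,y\in\overline C$, by continuity. From (4) we obtain

$$\mathbb B_{x,y}^t\big[e^{-\lambda(k)\cdot A_t};\tau>t\big]=h(x)^kh(y)^kg_t^k(x,y),\qquad x,y\in C. \tag{5}$$

To be precise, (4) gives (5) for every x and almost every y. Splitting the bridge at t/2, reversing its second half and applying Chapman–Kolmogorov then gives it for every y.

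Finally, for $y\in\overline C$ and t < T, the bridge is defined on [0,t] by

$$dQ_y^k=\frac{g_{T-t}^k(X_t,y)}{g^k_T(0,y)}\,dP_0^k. \tag{6}$$

## 4. A local limit theorem

For positive L and a put

$$\varphi(L,a)=\frac{L}{\sqrt{2\pi a^3}}\exp\Big(-\frac{(L+a/2)^2}{2a}\Big).$$

For vectors put $\Phi(L,a)=\prod_j\varphi(L_j,a_j)$ and $\hat k_j(a)=\frac12+L_j/a_j$.

**Lemma 1 (exact inversion).** Let G be holomorphic on $\mathcal H$ and satisfy (3). Let $L\in(0,\infty)^q$, and let w be a finite positive measure on $(0,\infty)^q$ such that

$$\int e^{-\lambda(z)\cdot a}\,w(da)=e^{-z\cdot L}G(z)\qquad\text{for all }z\in(\tfrac12,\infty)^q. \tag{7}$$

Then w has the continuous density

$$w(a)=\Phi(L,a)\,\mathbb E\Big[\Big(\prod_j(1-L_j^{-1}\partial_j)G\Big)(\zeta)\Big],\qquad \zeta_j=\hat k_j(a)+\frac{iZ_j}{\sqrt{a_j}}, \tag{8}$$

where the $Z_j$ are independent standard normal variables.

*Proof.* Put $z_j=\mu_j+\frac12$, so that $\lambda(z_j)=\mu_j^2/2-1/8$. Let

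$$m(da)=e^{\sum_j a_j/8}\,w(da),\qquad F(\mu)=e^{-z\cdot L}G(z).$$

The Laplace transform of m at $p_j=\mu_j^2/2$ equals F(μ). This holds for positive μ by (7), and for $|\arg\mu_j|<\pi/4$ by analytic continuation.

We first smooth m. For 0 < η ≤ 1, convolve it in each coordinate with the one-sided stable law whose Laplace transform is $e^{-\eta(2p)^{7/8}}$. Call the result $m_\eta$. Its transform is integrable on the lines $\operatorname{Re}p_j=1$, because the transform of m is bounded there. Fourier inversion gives

$$m_\eta(a)=\frac1{(2\pi i)^q}\int F(\mu)\prod_j e^{a_j\mu_j^2/2-\eta\mu_j^{7/4}}\mu_j\,d\mu_j. \tag{9}$$

Each $\mu_j$ runs upward along the hyperbola $\operatorname{Re}\mu^2=2$, $\operatorname{Re}\mu>0$.

We move each contour to the line $\operatorname{Re}\mu=1$. Between the two contours we have $\operatorname{Re}\mu^2\le2$. In that region, for some c > 0:

- if $|\arg\mu|\le4\pi/15$, then $\operatorname{Re}\mu^{7/4}\ge c|\mu|^{7/4}$;
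- otherwise, $\operatorname{Re}\mu^2\le-c|\mu|^2$.

For fixed a and η, the j-th exponential in (9) is thus $O(e^{-c'|\mu_j|^{7/4}})$ throughout the region. This dominates the growth allowed by (3). Cauchy's theorem therefore justifies the shift, one variable at a time.

On the vertical lines, $e^{a_j\mu_j^2/2}$ has Gaussian decay, while $|e^{-\eta\mu_j^{7/4}}|\le e^{|\mu_j|^{7/4}}$. Hence, as η ↓ 0, the integral converges locally uniformly in $a\in(0,\infty)^q$ to the same integral with η = 0. Since $m_\eta\to m$ vaguely, this limit is a continuous density for m.

Gaussian decay also lets us move the j-th line to $\operatorname{Re}\mu_j=L_j/a_j$. Substituting $\mu_j=L_j/a_j+iv_j/\sqrt{a_j}$ gives

$$w(a)=\prod_j\frac{e^{-a_j/8-L_j/2-L_j^2/(2a_j)}}{\sqrt{2\pi a_j}}\;\mathbb E\Big[G(\zeta)\prod_j\Big(\frac{L_j}{a_j}+\frac{iZ_j}{\sqrt{a_j}}\Big)\Big].$$

By Cauchy's estimates on polydiscs of radius 1/4, the derivatives of G satisfy bounds of the form (3) on $\{\operatorname{Re}z_j\ge\frac12\text{ for all }j\}$. Gaussian integration by parts therefore replaces each factor $iZ_j/\sqrt{a_j}$ by the operator $-a_j^{-1}\partial_j$. This gives (8). ∎

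The last integration by parts is what covers $k_j=\frac12$. When $a_j\gg L_j^2$, the term $iZ_j/\sqrt{a_j}$ is larger than the main term $L_j/a_j$, and (8) accounts for its cancellation exactly.

From now on $L_j=\ell_j\Lambda$, where the $\ell_j>0$ are fixed and Λ → ∞. Call a family of finite positive measures $(w_\Lambda)$ on $(0,\infty)^q$ **regular with limit G** if:

- each $w_\Lambda$ satisfies (7) with a function $G_\Lambda$ holomorphic on $\mathcal H$;
- the $G_\Lambda$ satisfy (3) with a common constant M for large Λ;
- $G_\Lambda\to G$ pointwise on $\mathcal H$.

By Montel's theorem this convergence is locally uniform.

**Lemma 2 (local limit).** Let $(w_\Lambda)$ be regular with limit G. Suppose $a=a(\Lambda)$ satisfies $\hat k(a)\to k\in[\frac12,\infty)^q$. Then, for each fixed $b\in[0,\infty)^q$,

$$\frac{w_\Lambda(a-b)}{\Phi(L,a)}\longrightarrow e^{-\lambda(k)\cdot b}\,G(k).$$

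The convergence is uniform on any family of sets on which $\hat k\to k$ uniformly.

*Proof.* Each $a_j$ tends to infinity, so ζ → k almost surely in (8). The values at ζ of $G_\Lambda$ and of its derivatives in (8) are bounded by $M'\exp(M'\sum_j|Z_j|^{3/2})$, which is integrable. Every term containing a derivative has a factor $L_j^{-1}\to0$. Dominated convergence proves the case b = 0.

For general b, apply this case to a − b. It remains to note that

$$\log\frac{\varphi(L_j,a_j-b_j)}{\varphi(L_j,a_j)}=\frac{b_j}8-\frac{L_j^2b_j}{2a_j(a_j-b_j)}+o(1)\longrightarrow-\lambda(k_j)b_j .$$

The argument applies along every sequence of pairs (Λ, a) with Λ → ∞ and $\hat k(a)\to k$. This gives uniformity. ∎

## 5. From densities to conditioning

**Lemma 3 (concentration).** Let $(w_\Lambda)$ be regular with limit G, and suppose G(k) > 0. Then $w_\Lambda(D(k))>0$ for large Λ, and for every δ > 0,

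$$w_\Lambda\big(|\hat k-k|_\infty>\delta\ \big|\ D(k)\big)\longrightarrow0.$$

If all $k_j>\frac12$, then $\log w_\Lambda(D(k))=-\sum_jL_j\psi(k_j)+O(\log\Lambda)$.

*Proof.* Let $I=\{j:k_j>\frac12\}$, and put

$$\Theta=\prod_{j\notin I}\int_{r_j}^\infty\varphi(L_j,u)\,du .$$

*Lower bound.* For j ∈ I, choose a unit interval that has $L_j/(k_j-\frac12)$ as an endpoint and satisfies the j-th constraint. On this interval, $\varphi(L_j,\cdot)$ is comparable to $L_j^{-1/2}e^{-L_j\psi(k_j)}$. For j ∉ I take the interval $[r_j,\infty)$. On the product of these intervals, $\hat k\to k$ uniformly. Lemma 2 gives

$$w_\Lambda(D(k))\ge c\,\Lambda^{-q/2}\,\Theta\,\exp\Big(-\sum_{j\in I}L_j\psi(k_j)\Big). \tag{10}$$

*Upper bound.* Let k′ be any fixed vector with $k'_j>\frac12$ for j ∈ I and $k'_j=\frac12$ otherwise. Define D(k′) with the same thresholds $r_j$. On D(k′), for j ∈ I,

$$\lambda(k_j')\,a_j\le\lambda(k'_j)\frac{L_j}{k_j'-\frac12}=L_j\big(k_j'-\psi(k_j')\big). \tag{11}$$

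Let $\tilde w_\Lambda$ be the marginal, on the coordinates outside I, of the measure

$$\exp\Big(\sum_{j\in I}\big(k_j'L_j-\lambda(k_j')a_j\big)\Big)\,w_\Lambda(da).$$

This marginal satisfies (7) with the function obtained from $G_\Lambda$ by fixing $z_j=k_j'$ for j ∈ I. Setting the remaining $z_j$ equal to 1 shows that it is finite. So $(\tilde w_\Lambda)$ is regular.

By Lemma 2, the $\tilde w_\Lambda$-mass of $\prod_{j\notin I}[r_j,\infty)$ is O(Θ). If I contains every index, this mass is just $G_\Lambda(k')=O(1)$. Using (11), we get

$$w_\Lambda(D(k'))\le c'\,\Theta\,\exp\Big(-\sum_{j\in I}L_j\psi(k'_j)\Big). \tag{12}$$

*Conclusion.* We may assume $\delta<k_j-\frac12$ for all j ∈ I. For large Λ, the coordinates j ∉ I satisfy $|\hat k_j-k_j|\le\delta$ throughout D(k). Hence $D(k)\cap\{|\hat k-k|_\infty>\delta\}$ is covered by the sets $D(k\pm\delta e_j)$, j ∈ I, where the sign moves $k_j$ away from 1. Both signs are used when $k_j=1$.

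The function ψ is strictly decreasing on $(\frac12,1]$ and strictly increasing on $[1,\infty)$. By (10) and (12), each covering set has mass exponentially small in Λ relative to $w_\Lambda(D(k))$. The last assertion follows from (10) and from (12) with k′ = k. ∎

In the next statement, ω will be the path in a fixed time window, and b(ω) the clock accumulated in that window.

**Proposition 4.** Let $\mathbb V$ be a σ-finite measure on a space Ω, and let $b:\Omega\to[0,\infty)^q$ be measurable. Suppose that, under finite measures $\mathbb P_\Lambda$, the pair $(\omega,A-b(\omega))$ has law $\mathbb V(d\omega)\,w_\Lambda(\omega,da)$. Assume that, with a common vector L:

1. the laws $w_\Lambda$ of A are regular with limit G, and G(k) > 0;
2. for each ω, the family $w_\Lambda(\omega,\cdot)$ is regular with limit G(ω,·);
3. the function $f(\omega)=e^{-\lambda(k)\cdot b(\omega)}G(\omega,k)/G(k)$ has $\mathbb V$-integral 1.

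Then the law of ω given $A\in D(k)$ converges in total variation to $f\,\mathbb V$.

*Proof.* For $w_\Lambda$-almost every a, the conditional law of ω given A = a has the probability density

$$f_{\Lambda,a}(\omega)=\frac{w_\Lambda(\omega,a-b(\omega))}{w_\Lambda(a)}.$$

Here we use the continuous densities from Lemma 1, extended by zero outside $(0,\infty)^q$. We consider only such values of a.

Along any sequence with Λ → ∞ and $\hat k(a)\to k$, Lemma 2 gives $f_{\Lambda,a}\to f$ pointwise. By assumption 3 and Scheffé's lemma, the convergence holds in $L^1(\mathbb V)$.

Hence for each η > 0 there are δ > 0 and $\Lambda_0$ such that $\|f_{\Lambda,a}-f\|_1\le\eta$ whenever $\Lambda\ge\Lambda_0$ and $|\hat k(a)-k|_\infty\le\delta$. Average over a with respect to $w_\Lambda(\cdot\mid D(k))$ and apply Lemma 3. ∎

The same proof works if D(k) is replaced by any Borel sets of positive Lebesgue measure on which $\hat k\to k$ uniformly. Thus the limit laws in Theorems 1 and 2 also arise from conditioning the clocks to lie in arbitrarily narrow windows of this kind.

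## 6. Proofs of the theorems

By (4), (2) and scaling, for v ∈ C, u > 0 and $z\in[\frac12,\infty)^q$,

$$\mathbb B_v\big[e^{-\lambda(z)\cdot A_u};\tau>u\big]=h(v)^z\,u^{-n\cdot z/2}\,U(z,v/\sqrt u). \tag{13}$$

In each application of Proposition 4, we take $A=A_T$, and $\mathbb P_\Lambda$ is the Brownian or bridge measure restricted to {τ > T}. The required factorization is the Markov property.

Every function $G_\Lambda$ below is a product of factors of three kinds: $U(z,\cdot)$ at bounded arguments; $g^z$ at fixed times and bounded arguments; and powers $\rho^{z_j}$ with ρ converging in (0,∞). Regularity therefore follows from Section 3. The constant in (3) may depend on ω, which Proposition 4 allows.

### Proof of Theorem 1

Take $\Lambda=\frac12\log T$. Let ω be the path on [0,t], let $\mathbb V=\mathbb B_x(\,\cdot\,;\tau>t)$, and let $b=A_t$. By (13),

$$G_\Lambda(z)=h(x)^zU(z,x/\sqrt T)\longrightarrow h(x)^zU(z,0),$$

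$$G_\Lambda(\omega,z)=h(\omega_t)^z\Big(\frac T{T-t}\Big)^{n\cdot z/2}U\Big(z,\frac{\omega_t}{\sqrt{T-t}}\Big)\longrightarrow h(\omega_t)^zU(z,0).$$

Therefore

$$f(\omega)=e^{-\lambda(k)\cdot A_t}\,\frac{h(\omega_t)^k}{h(x)^k}.$$

By (4), $f\,\mathbb V$ is the probability measure $P_x^k$ on [0,t]. Proposition 4 gives the convergence, and Lemma 3 gives the exponent. ∎

### Proof of Theorem 2

Take $\Lambda=\log(1/\varepsilon)$. For 0 < s < u ≤ T, let $\mathbb V_{s,u}$ be Brownian measure on paths over [s,u], started from Lebesgue measure on C and restricted to paths that stay in C. Let b be the clock accumulated over [s,u]. By (F1) and (4), the restriction of $P_0^k$ to [s,u] has $\mathbb V_{s,u}$-density

$$\pi_{s,u}(\omega)=g_s^k(0,\omega_s)\,h(\omega_s)^k\,h(\omega_u)^k\,e^{-\lambda(k)\cdot b(\omega)}.$$

**(a)** Use the window [s,T]. By (13) and (5),

$$G_\Lambda(z)=h(x)^zT^{-n\cdot z/2}U(z,\varepsilon x/\sqrt T),\qquad G_\Lambda(\omega,z)=h(x)^zh(\omega_s)^zg_s^z(\varepsilon x,\omega_s).$$

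Since $T^{-n\cdot k/2}U(k,0)=E_0^k[h(X_T)^{-k}]$, letting ε ↓ 0 gives

$$f(\omega)=\pi_{s,T}(\omega)\,\frac{h(\omega_T)^{-k}}{E_0^k[h(X_T)^{-k}]}.$$

This is the density of $M^k$ on [s,T], so Proposition 4 applies.

**(b)** Use the window [s,t], and put $y_\varepsilon=y+\varepsilon x\in C$. By the definition of $m_j$,

$$h_j(\varepsilon x)\,h_j(y_\varepsilon)=e^{-L_j}\rho_{j,\varepsilon},$$

where $\rho_{j,\varepsilon}$ converges in (0,∞). Write $\rho_\varepsilon^z=\prod_j\rho_{j,\varepsilon}^{z_j}$. Applying (5) to the whole bridge gives

$$G_\Lambda(z)=\rho_\varepsilon^z\,g_T^z(\varepsilon x,y_\varepsilon).$$

Applying it to the two pieces outside the window gives

$$G_\Lambda(\omega,z)=\rho_\varepsilon^z\,h(\omega_s)^zh(\omega_t)^z\,g_s^z(\varepsilon x,\omega_s)\,g^z_{T-t}(\omega_t,y_\varepsilon).$$

We have $g_T^k(0,y)>0$ by (2). In the limit,

$$f(\omega)=\pi_{s,t}(\omega)\,\frac{g^k_{T-t}(\omega_t,y)}{g_T^k(0,y)}.$$

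By (6) this is the density of $Q_y^k$ on [s,t], so Proposition 4 applies again. ∎

### Proof of Theorem 3

The spectrum of Brownian motion in $\mathfrak p$ has law $P^k$, with all $k_j\ge\frac12$. So (i) follows from Theorem 1.

For (ii) we use the invariance argument of [KT]. Let B be Brownian motion in $\mathfrak p$ started from 0, and let $\Pi_V$ be the orthogonal projection onto V. We may write

$$\Xi_t^V=\gamma_t+\frac tT\,\Pi_VB_T,\qquad \gamma_t=B_t-\frac tTB_T.$$

The bridge γ is independent of $B_T$, and its law is K-invariant. Hence, given $\mathrm{sp}(\Xi_T^V)=y$, the spectrum has the law $\widetilde Q_y$ of the process $\mathrm{sp}(\gamma_t+ty/T)$. This law does not depend on V, and it is weakly continuous in $y\in\overline C$.

Taking $V=\mathfrak p$ shows that $(\widetilde Q_y)$ disintegrates $P_0^k$ over its endpoint. So does $(Q_y^k)$. By (6) and Scheffé's lemma, the restriction of $Q_y^k$ to [0,t] is continuous in y for each t < T. The endpoint law has full support in $\overline C$, so $\widetilde Q_y=Q^k_y$ for every y. This proves (ii).

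Finally, $M^k$ is by definition the mixture of the bridges $Q_y^k$ with endpoint density proportional to $h(y)^ke^{-|y|^2/2T}$. So (iii) follows from (ii). ∎
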